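\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\def\om{\omega}
\def\Om{\Omega}
\def\pd{\partial}
\def\es{\varnothing}
\def\eps{\varepsilon}
\def\NP{\mathrm{NP}}
\def\RP{\mathrm{RP}}

\title{Random-cluster measures with even clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the random-cluster measure on a finite graph, conditioned so
that each cluster contains an even number of vertices of a given set.
For every cluster-weight $q>2$ and every edge-parameter, it is NP-hard
to sample from this measure, even approximately and on graphs of bounded
degree. Multi-spin correlations of the ferromagnetic Potts model are
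likewise NP-hard to approximate within an exponential factor. When $q=2$,
we deduce from the recent approximation scheme for perfect matchings that
the measure can be sampled exactly in polynomial mean time, as can a
random even subgraph with arbitrary edge-weights.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns the cost of imposing parity constraints on the
random-cluster model. Let $G=(V,E)$ be a finite simple graph and let
$\Om=\{0,1\}^E$. For $\om\in\Om$, write $\eta(\om)$ for the set of open
edges and $k(\om)$ for the number of clusters, that is, of components of
$(V,\eta(\om))$. The random-cluster measure with parameters $r\in(0,1)$
and $q\ge1$ is
\begin{equation}\label{eq:rc}
\phi_{r,q}(\om)\propto
r^{|\eta(\om)|}(1-r)^{|E\setminus\eta(\om)|}q^{k(\om)}.
\end{equation}
We sometimes allow $r$ to depend on the edge; see \cite{G} for the basic
theory. Given $W\subseteq V$, let $\Om^W$ be the event that each cluster
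contains an even number of members of $W$. This event is increasing, so
it is non-empty if and only if it contains the all-open configuration.
In that case we put $\phi^W_{r,q}=\phi_{r,q}(\,\cdot\mid\Om^W)$.

These measures come from the theory of random even graphs. Let $\pd F$ be
the set of vertices having odd degree in $F\subseteq E$. The \emph{random
even subgraph} with weights $\mathbf p\in(0,1)^E$ has law
\begin{equation}\label{eq:even}
\rho_{\mathbf p}(F)\propto
1_{\{\pd F=\es\}}\prod_{e\in F}p_e\prod_{e\notin F}(1-p_e).
\end{equation}
Grimmett and Janson \cite{GJ} constructed it from $\phi_{2p,2}$ when
$p_e=p\le\frac12$, and from $\phi^W_{2(1-p),2}$ when $p>\frac12$, where
$W=\pd E$. They gave an exact sampler for $\phi^W_{r,q}$, valid for all
$q\ge1$, and left its mean runtime undetermined. Our main result is that,
when $q>2$, no algorithm is efficient unless $\NP=\RP$.

We say that a randomized algorithm \emph{approximates $x$ within a factor
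$R$} if its output lies in $[x/R,xR]$ with probability at least $\frac34$.

\begin{thm}\label{thm:hard}
Let $q>2$ and $r\in(0,1)$, and let $K$ be a positive integer. There
exists $\Delta$ with the following property. Unless $\NP=\RP$, no
randomized polynomial-time algorithm performs either of the following
tasks for all graphs $G$ of maximum degree at most $\Delta$ and all $W$
with $\Om^W\ne\es$:
\begin{enumerate}
\item[\rm(a)] sampling from a law within total-variation distance
$\frac12$ of $\phi^W_{r,q}$;
\item[\rm(b)] approximating $\phi_{r,q}(\Om^W)$ within a factor $K^{|W|}$.
\end{enumerate}
\end{thm}

In the instances that we construct, $|V|$ is at most a constant multiple
of $|W|$, so for $K\ge2$ the factor in (b) is exponential in the size of
the graph.

There is a consequence for spin systems. For integer $q\ge2$ and
$\beta>0$, the ferromagnetic Potts measure $\pi_{\beta,q}$ gives
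$\sigma\in\{1,\dots,q\}^V$ a weight $e^\beta$ for each edge whose
endpoints have equal spins. Consider the correlation function
\begin{equation}\label{eq:corr}
C_{\beta,q}(W)=\pi_{\beta,q}\biggl(\,\prod_{w\in W}
\bigl(1_{\{\sigma_w=1\}}-1_{\{\sigma_w=2\}}\bigr)\biggr).
\end{equation}
When $q=2$, this is the usual multi-spin correlation of the Ising model.

\begin{cor}\label{cor:potts}
Let $q\ge3$ and $K\ge1$ be integers, and let $\beta>0$. There exists
$\Delta$ such that, unless $\NP=\RP$, no randomized polynomial-time
algorithm approximates $C_{\beta,q}(W)$ within a factor $K^{|W|}$ on all
graphs of maximum degree at most $\Delta$.
\end{cor}

The condition $q>2$ cannot be weakened to $q\ge2$.

\begin{thm}\label{thm:easy}
There are algorithms, using fair coin tosses, that return exact samples
from $\rho_{\mathbf p}$ and from $\phi^W_{r,2}$. They apply to all graphs,
all rational parameters in $(0,1)$ and all $W$ with $\Om^W\ne\es$, and
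their mean runtime is polynomial in the length of the input. There is
also a fully polynomial randomized approximation scheme for
$\phi_{r,2}(\Om^W)$.
\end{thm}

The closest earlier work is as follows. When $W=\es$ and $q=2$,
polynomial-time algorithms go back to Jerrum and Sinclair \cite{JS}, and
Guo and Jerrum \cite{GuoJ} proved rapid mixing of the Gibbs sampler; see
\cite{FGZ} for recent bounds. When $W=\es$ and $q>2$, Goldberg and Jerrum
\cite{GoJ} showed that approximating the partition function is at least
as hard as approximately counting independent sets in bipartite graphs.
That problem is not known to be NP-hard. They used the first-order
transition on the complete graph to imitate a hyperedge, and we use the
same device, with a short proof of the version we need. Our contribution
is that parity conditioning turns such hyperedges into a covering
problem, and so yields NP-hardness.

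The hard part of Theorem \ref{thm:easy} is not ours. We deduce it from
the approximation scheme for perfect matchings in general graphs
\cite{OAI}, a simplified proof of which appears in \cite{LM}. Our results
also fall short of a complete classification, since we do not decide the
case $1\le q<2$.

Theorem \ref{thm:easy} is proved in Section \ref{sec:easy}. In Section
\ref{sec:gadget} we build a graph with four terminals that tend to be
joined either all together or not at all. It is used in Section
\ref{sec:hard} to prove Theorem \ref{thm:hard} and Corollary
\ref{cor:potts}.

\begin{remark}
The algorithm of \cite{GJ} would not suffice for Theorem \ref{thm:easy}.
Let $G$ consist of three internally disjoint paths of length $n\ge2$
joining two vertices, and let $W=\pd E$ be this pair. Let $j$ be the
number of paths that are entirely open, so that $\Om^W=\{j\ge1\}$. The
measure $\phi_{r,q}$ is product measure with density $s=r/(r+q(1-r))$,
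reweighted by $q^{\max\{j-1,0\}}$. Hence
$\phi^W_{r,q}(j\ge2)\le4q^2s^n$.

Run two Gibbs samplers from independent stationary states, using the same
updates. They can agree after $t$ steps only if they start with the same
unique open path, or one of them visits $\{j\ge2\}$. Both lie between the
bounding chains of \cite{GJ}. The coalescence time $T$ therefore satisfies
$$
\mathbb P(T\le t)\le\tfrac13+8(t+1)q^2s^n,
$$
and its mean grows exponentially in $n$.
\end{remark}

\section{Exact sampling when $q=2$}\label{sec:easy}

We shall use the following result.

\begin{thm}[\cite{OAI}]\label{thm:pm}
There is a randomized algorithm which, given a simple graph and
$\eps,\delta\in(0,1)$, estimates the number of perfect matchings with
relative error at most $\eps$, with probability at least $1-\delta$. Its
worst-case runtime is polynomial in the length of the input, $1/\eps$ and
$\log(1/\delta)$.
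\end{thm}

For non-negative integers $a_e,b_e$, written in binary, let
\begin{equation}\label{eq:Z}
w(F)=1_{\{\pd F=\es\}}\prod_{e\in F}a_e\prod_{e\notin F}b_e,
\qquad Z=\sum_{F\subseteq E}w(F).
\end{equation}
The next reduction is of a standard type, going back to Fisher \cite{F};
see also \cite{McQ}.

\begin{prop}\label{prop:fisher}
One may construct in polynomial time a simple graph with exactly $Z$
perfect matchings.
\end{prop}

\begin{proof}
Replace each vertex of degree $d$ by a path of $d$ vertices, each of which
receives one of the incident edges, and give the new edges weights
$a_e=b_e=1$. Each even subgraph extends uniquely to the new graph. We may
therefore assume that all degrees are at most $3$.

Create a vertex $x_e$ for each incident pair $(x,e)$, and join $x_e$ to
$x_f$ whenever $e\ne f$. For each edge $e=\langle x,y\rangle$, join $x_e$
to $y_e$ by a path of three edges with successive weights $b_e,a_e,1$.
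Given a perfect matching, let $F$ be the set of $e$ for which the middle
edge is used. For each $x$, the vertices $x_e$ with $e\in F$ must be
matched among themselves. This can be done in one way if there are $0$ or
$2$ of them, and not at all otherwise. The total weight of perfect
matchings is thus $Z$.

It remains to remove the weights. Edges of weight $0$ are deleted. For an
edge $\langle x,y\rangle$ of weight $a\ge2$, take a simple acyclic digraph
of size $O(\log a)$ with source $x$, sink $y$, and exactly $a$ directed
paths from $x$ to $y$. Such a digraph is obtained from the binary
expansion of $a$ by repeatedly doubling and adding one. Split each
internal vertex $z$ into an edge $\langle z^-,z^+\rangle$, with incoming
arcs attached to $z^-$ and outgoing arcs to $z^+$, and forget
orientations. Among the matchings that cover all internal vertices, one
avoids both $x$ and $y$, exactly $a$ cover both, and none covers just
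one. This graph may therefore replace the edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:easy}]
We begin with $\rho=\rho_{\mathbf p}$. We apply the rejection method of
Jerrum, Valiant and Vazirani \cite{JVV}, and then remove its small error
by an exhaustive computation that is performed very rarely. The latter
idea is used in \cite{GLMP}.

Write $p_e=a_e/(a_e+b_e)$, so that $\rho=w/Z$. Order the edges as
$e_1,\dots,e_m$. For a binary string $y$ of length at most $m$, let $Z(y)$
be the part of the sum \eqref{eq:Z} in which the first edges have the
states $y$. This is again a sum of the form \eqref{eq:Z}, with some
weights set to $0$. By Theorem \ref{thm:pm} and Proposition
\ref{prop:fisher}, there is a \emph{basic estimate} of $Z(y)$ with
relative error at most $\eps=1/(10m)$, except with probability at most
$\frac14$. We may take it to be a non-negative rational, computed in at
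most $b$ steps, where $b$ is polynomial in the length of the input. Let
$\widehat Z(y)$ be the median of $2k+1$ independent basic estimates. By
Hoeffding's inequality, its relative error exceeds $\eps$ with probability
at most $e^{-k/4}$.

A \emph{trial} proceeds as follows, with fresh randomness for every
estimate. First compute an estimate $\widehat Z$ of $Z$. Starting from the
empty string, extend the current string $y$ to $y0$ or $y1$ with
probabilities proportional to $\widehat Z(y0)$ and $\widehat Z(y1)$. After
$m$ steps we have a set $F$. With $\pi_1,\dots,\pi_m$ the probabilities of
the choices made, accept $F$ with probability
\begin{equation}\label{eq:accept}
\min\left\{1,\frac{w(F)}{2\widehat Z\pi_1\cdots\pi_m}\right\}.
\end{equation}
The trial is rejected if a division by zero occurs. Let $\nu$ be the law
of $F$ given acceptance, and note that $\nu$ is supported on even sets.

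Consider an ideal trial, in which each estimate is conditioned to have
relative error at most $\eps$. Then
$$
\pi_1\cdots\pi_m\ge\left(\frac{1-\eps}{1+\eps}\right)^m\frac{w(F)}Z
\ge\frac45\cdot\frac{w(F)}Z,
\qquad \frac9{10}Z\le\widehat Z\le\frac{11}{10}Z,
$$
so the ratio in \eqref{eq:accept} is less than $1$. A given $F$ is
therefore produced and accepted with probability
$w(F)\,\mathbb E(1/(2\widehat Z))$. Thus an ideal trial accepts with
probability at least $\frac25$, and its accepted output has law $\rho$.
The real and ideal trials may be coupled so as to differ with probability
at most $\delta=(2m+1)e^{-k/4}$. Consequently, when $\delta\le\frac15$, a
real trial accepts with probability at least $\frac15$, and
\begin{equation}\label{eq:close}
|\nu(F)-\rho(F)|\le5\delta,\qquad F\subseteq E.
\end{equation}

The law $\nu$ can be computed exactly, at a cost that is only polynomial
in $k$. Indeed, the law of a basic estimate is found by listing its at
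most $2^b$ sequences of coin tosses. The median takes the same values, and
its distribution function is a binomial tail. The probability of producing
and accepting $F$ is then a sum of at most $2^{b(2m+1)}$ explicit rational
terms. For $\theta=2^{-j}$, set
$$
\nu'=\frac{\rho-(1-\theta)\nu}{\theta}.
$$
If $\nu'$ is non-negative, we can tabulate it and sample from it in mean
time at most $2^P(k+j)^c$. Here $c$ is an absolute constant, and $P$ is a
polynomial in the length of the input that depends on neither $k$ nor $j$.

Take $j=P$. Since $\rho(F)\ge\prod_e(a_e+b_e)^{-1}$ for even $F$, we may
choose $k$ of polynomial size such that $5\delta\le\theta\rho(F)$ for all
even $F$. By \eqref{eq:close}, $\nu'$ is then a probability measure. With
probability $1-\theta$ we run trials until one accepts, and with
probability $\theta$ we sample from $\nu'$. The output has law $\rho$, and
the mean runtime is polynomial.

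We turn to $\phi^W_{r,2}$, using the coupling of \cite{GJ}. Since
$\Om^W\ne\es$, a set $H_0$ with $\pd H_0=W$ is easily found inside a
spanning forest. Let $p_e=1-r/2$ for $e\in H_0$, and $p_e=r/2$ otherwise.
If $F$ has law $\rho_{\mathbf p}$, then $H=F\bigtriangleup H_0$ has law
proportional to
\begin{equation}\label{eq:join}
1_{\{\pd H=W\}}(r/2)^{|H|}(1-r/2)^{|E\setminus H|}.
\end{equation}
Add each edge of $E\setminus H$ independently with probability $r/(2-r)$,
and let $\om$ be the resulting configuration. The number of
$H\subseteq\eta(\om)$ with $\pd H=W$ is $2^{|\eta(\om)|-|V|+k(\om)}$ if
$\om\in\Om^W$, and is $0$ otherwise. The total weight carried to $\om$ is
therefore
$$
2^{-|V|}1_{\Om^W}(\om)\,
r^{|\eta(\om)|}(1-r)^{|E\setminus\eta(\om)|}2^{k(\om)},
$$
and so $\om$ has law $\phi^W_{r,2}$. The same calculation expresses
$\phi_{r,2}(\Om^W)$ as the sum of \eqref{eq:join} over $H$, divided by the
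corresponding sum with $W=\es$. After clearing denominators, both sums
have the form \eqref{eq:Z}. This proves the final claim.
\end{proof}

\section{A graph with four terminals}\label{sec:gadget}

Let $H$ be a graph with four distinguished vertices, called
\emph{terminals}. Let $J$ be the event that all four terminals lie in one
cluster, and let $A$ be the event that some two of them do.

\begin{prop}\label{prop:gadget}
Let $q>2$, $r\in(0,1)$ and $\gamma\in(0,\frac12)$. There exists a finite
simple graph $H$, with four pairwise non-adjacent terminals, on which
$$
\gamma<\phi_{r,q}(J)\le\phi_{r,q}(A)<2\gamma.
$$
\end{prop}

This is a variant of the construction of \cite{GoJ}. Our graph has a fixed
size, so we need only prove that it exists.

Let $\psi_{N,\lambda}$ be the random-cluster measure on the complete graph
$K_N$ with parameters $\lambda/N$ and $q$, and let $L$ be the size of the
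largest cluster. Bollob\'as, Grimmett and Janson \cite{BGJ} proved that,
if $q>2$ and
$$
\lambda>\lambda_{\mathrm c}=\frac{2(q-1)}{q-2}\log(q-1),
$$
then $L/N$ converges in $\psi_{N,\lambda}$-probability to a constant
$\theta(\lambda)>0$. We have $\lambda_{\mathrm c}<q$, since
$2x\log x<x^2-1$ for $x>1$. Fix $\lambda_1\in(\lambda_{\mathrm c},q)$, and
let $I=[\frac12,\lambda_1]$.

\begin{lem}\label{lem:gap}
There exists $\theta_0\in(0,\theta(\lambda_1))$ such that, for every
$\delta>0$,
$$
\sup_{\lambda\in I}\psi_{N,\lambda}(\delta N\le L\le\theta_0N)\to0,
\qquad \psi_{N,1/2}(L\ge\delta N)\to0,
$$
as $N\to\infty$.
\end{lem}

\begin{proof}
Consider an Erd\H os--R\'enyi graph on $N'\le N$ vertices with
edge-probability $p$, where $N'p\le\kappa<1$. By counting paths, the
cluster of a given vertex has mean size at most $1/(1-\kappa)$. Hence
$\mathbb E(L^2)\le N/(1-\kappa)$, and
\begin{equation}\label{eq:sub}
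\mathbb P(L\ge\delta N)\le\frac1{(1-\kappa)\delta^2N}.
\end{equation}
The second claim follows, since $\psi_{N,1/2}$ is stochastically dominated
by product measure with density $1/(2N)$.

Since $\lambda_1<q$, we may choose $a>0$ and
$\theta_0\in(0,\theta(\lambda_1))$ such that
$$
\kappa:=\lambda_1\left(\frac{1+a}q+\theta_0\right)<1.
$$
Following \cite{BGJ}, colour the clusters red independently with
probability $1/q$, and let $R$ be the set of red vertices. Each red cluster
now has weight $q\cdot q^{-1}=1$. Given $R$, the red subgraph is therefore
an Erd\H os--R\'enyi graph with edge-probability $\lambda/N$.

Fix a configuration with $\delta N\le L\le\theta_0N$, and fix one of its
largest clusters. This cluster is red with probability $1/q$.
Independently, the number of red vertices outside it has mean at most
$N/q$, and is at most $(1+a)N/q$ with probability at least $a/(1+a)$. When
both events occur, $|R|\lambda/N\le\kappa$ and the red subgraph has a
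cluster of size at least $\delta N$. By \eqref{eq:sub},
$$
\frac a{q(1+a)}\,\psi_{N,\lambda}(\delta N\le L\le\theta_0N)
\le\frac1{(1-\kappa)\delta^2N},\qquad\lambda\in I,
$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gadget}]
We first allow two different edge-parameters. Choose $M>0$, and then
$\delta\in(0,\theta_0)$, such that
\begin{equation}\label{eq:choice}
4e^{-\theta_0M/q}<\frac\gamma6,\qquad 6M^2\delta<\frac\gamma6.
\end{equation}
Let $N>\max\{M,q\}$ and $\lambda\in I$. Take $K_N$ with edge-parameter
$\lambda/N$, add four terminals, and join each terminal to each vertex of
$K_N$ by an edge with parameter $M/N$. Let $\mu_\lambda$ be the
random-cluster measure on this graph. Write $\xi$ for the restriction of
$\om$ to $K_N$, and $L$ for the size of the largest cluster of $\xi$.

If $X$ edges at the terminals are open, then
$4-X\le k(\om)-k(\xi)\le4$. Average $q^{k(\om)-k(\xi)}$ over these $4N$
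edges under product measure with density $M/N$. By Jensen's inequality,
the result lies between $q^{4-4M}$ and $q^4$. Therefore
\begin{equation}\label{eq:density}
\mu_\lambda(\xi\in D)\le q^{4M}\psi_{N,\lambda}(D)
\end{equation}
for every event $D$. By \eqref{eq:density}, Lemma \ref{lem:gap} and the
theorem of \cite{BGJ}, we may fix $N$ so large that each of
\begin{equation}\label{eq:three}
\sup_{\lambda\in I}\mu_\lambda(\delta N\le L\le\theta_0N),\qquad
\mu_{1/2}(L\ge\delta N),\qquad \mu_{\lambda_1}(L\le\theta_0N)
\end{equation}
is less than $\gamma/6$.

Given the states of all other edges, an edge at a terminal is open with
probability between $M/(qN)$ and $M/N$. Given $\xi$, the law of these edges
thus lies stochastically between the product measures with those
densities. If $L>\theta_0N$, we ask that each terminal be joined to a fixed
largest cluster of $\xi$, and find that
\begin{equation}\label{eq:big}
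\mu_\lambda(J^{\mathrm c}\mid\xi)\le4e^{-\theta_0M/q}<\frac\gamma6.
\end{equation}
On the other hand, $A$ implies that some two terminals have open edges to
the same cluster $C$ of $\xi$. If $L<\delta N$, then
\begin{equation}\label{eq:small}
\mu_\lambda(A\mid\xi)\le6\sum_C\left(\frac{M|C|}N\right)^2
\le6M^2\delta<\frac\gamma6.
\end{equation}
By \eqref{eq:three}--\eqref{eq:small},
$$
\sup_{\lambda\in I}\mu_\lambda(A\setminus J)<\frac\gamma2,\qquad
\mu_{1/2}(J)<\frac\gamma3,\qquad \mu_{\lambda_1}(J)>1-\frac\gamma3.
$$
By continuity there exists $\lambda\in I$ with
$\mu_\lambda(J)=3\gamma/2$, and for this value $\mu_\lambda(A)<2\gamma$.

Finally, we make all edge-parameters equal to $r$. Call $v=r/(1-r)$ the
activity of an edge with parameter $r$. By the series and parallel laws
\cite{G}, a system of $j$ internally disjoint paths of length $\ell$ has
the same effect on connections among the remaining vertices as a single
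edge of activity
$$
(1+v_\ell)^j-1,\qquad\text{where }\
v_\ell=\frac q{(1+q/v)^\ell-1}.
$$
Since $v_\ell\to0$, these numbers, with $j\ge1$ and $\ell\ge2$, are dense
in $(0,\infty)$. The probabilities of $J$ and $A$ are continuous in the
activities. We may therefore replace every edge by such a system while
preserving the strict inequalities.
\end{proof}

\begin{remark}
No such graph exists for small $\gamma$ when $q=1$ or $q=2$, since then
$\phi_{r,q}(J)\le3\phi_{r,q}(A)^2$. For $q=1$ this follows from the BK
inequality, because on $J$ the terminals can be paired by edge-disjoint
open paths. For $q=2$, $\phi_{r,2}(J)$ is at most the four-point Ising
correlation, and one applies the Lebowitz inequality.
\end{remark}

\section{Hardness when $q>2$}\label{sec:hard}

An instance of \emph{three-dimensional matching} consists of three disjoint
sets of $n$ elements each, together with a family of $m$ triples, each
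containing one element from each set. A \emph{matching} is a subfamily of
disjoint triples.

\begin{thm}[Petrank \cite{P}]\label{thm:petrank}
There exist $B<\infty$ and $\eps\in(0,1)$ such that, among instances in
which each element lies in at most $B$ triples, it is NP-hard to
distinguish those having a matching of size $n$ from those in which every
matching has size at most $(1-\eps)n$.
\end{thm}

We call these instances \emph{positive} and \emph{negative}, respectively.
Note that $m\le Bn$, and set $t=(1+\frac12\eps)n$.

In a negative instance, at least $t$ triples are needed to cover all the
elements. To see this, list the $\tau$ triples of a cover in any order. If
$j$ of them are disjoint from all their predecessors, then these $j$ form a
matching, and $3n\le3j+2(\tau-j)$. Since $j\le(1-\eps)n$, we obtain
$\tau\ge t$.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Choose a rational $\gamma>0$ so small that
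\begin{equation}\label{eq:gamma}
2\gamma q^3\le1,\qquad 4^B(2q^3)^2\gamma^{\eps/2}\le(2qK)^{-8},
\end{equation}
and let $H$ be the graph of Proposition \ref{prop:gadget}. It depends only
on $q$, $r$ and $K$.

Given an instance, provide each element of the third set with a twin, and
add this twin to every triple containing the element. We obtain a set $W$
of $4n$ points and a family of $m$ quadruples. For each quadruple take a
copy of $H$, and identify its terminals with the four points. The resulting
graph $G$ is simple, has $O(n)$ vertices, and has maximum degree at most
$B$ times that of $H$.

For a configuration $\om$ on $G$, let $\om_i$ be its restriction to the
$i$th copy. Call this copy \emph{active} if $\om_i\in A$, and let
$a=a(\om)$ be the number of active copies. If $\om\in\Om^W$, each point of
$W$ is joined by an open path to another. The part of the path up to the
next point of $W$ lies within one copy, which is therefore active. Thus the
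active copies cover $W$, and
\begin{equation}\label{eq:negative}
\Om^W\subseteq\{a\ge t\}\qquad\text{in a negative instance.}
\end{equation}

We compare $\phi=\phi_{r,q}$ on $G$ with the measure $Q$ under which the
$\om_i$ are independent, each having the random-cluster law on $H$. Let
$b_i$ be the number of clusters of $\om_i$ that contain terminals, and let
$b$ be the number of clusters of $\om$ that meet $W$. Then
$$
k(\om)=b+\sum_i\bigl(k(\om_i)-b_i\bigr)
=\sum_ik(\om_i)+4(n-m)+c(\om),
$$
where
$$
c(\om)=\sum_i(4-b_i)-(4n-b).
$$
The partition of $W$ into clusters is obtained from the partition into
singletons by $\sum_i(4-b_i)\le3a$ identifications of pairs of points. Each
identification reduces the number of classes by at most one. Hence
$0\le c\le3a$, and
\begin{equation}\label{eq:compare}
\phi(\om)=\frac{q^{c(\om)}}{D}\,Q(\om),\qquad
1\le D\le Q(q^{3a})\le(1+2\gamma q^3)^m\le2^m.
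\end{equation}

Put $u=\gamma^n2^{-m}$. In a positive instance, some $n$ quadruples
partition $W$. If $J$ occurs in each of the corresponding copies, then
$\Om^W$ occurs. By \eqref{eq:compare},
\begin{equation}\label{eq:positive}
\phi(\Om^W)\ge u\qquad\text{in a positive instance.}
\end{equation}
In any instance, summing over the possible sets of active copies gives
$$
\phi(a\ge t)\le Q\bigl(q^{3a}1_{\{a\ge t\}}\bigr)\le2^m(2\gamma q^3)^t.
$$
Since $m\le Bn$ and $t\le2n$, it follows from \eqref{eq:gamma} that
\begin{equation}\label{eq:tail}
\phi(a\ge t)\le\bigl[4^B(2q^3)^2\gamma^{\eps/2}\bigr]^nu
\le(2qK)^{-8n}u.
\end{equation}

Whether $\Om^W$ is empty can be checked in polynomial time. If it is, the
instance is negative by \eqref{eq:positive}. Assume henceforth that
$\Om^W\ne\es$.

Suppose we have a sampler as in (a). Run it, and declare the instance
positive if the output lies in $\Om^W\cap\{a<t\}$. By \eqref{eq:negative},
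this never happens for a negative instance. For a positive instance,
\eqref{eq:positive} and \eqref{eq:tail} give
$\phi^W_{r,q}(a\ge t)\le2^{-8n}$, so it happens with probability at least
$\frac12-2^{-8}$. By Theorem \ref{thm:petrank}, $\NP=\RP$.

Suppose instead that we have an algorithm as in (b). With probability at
least $\frac34$, its output is at least $K^{-4n}u$ for a positive instance.
With the same probability it is at most $(2q)^{-8n}K^{-4n}u$ for a negative
one, by \eqref{eq:negative} and \eqref{eq:tail}. Comparison with the
rational number $K^{-4n}u$ distinguishes the two cases. Thus
$\NP\subseteq\mathrm{BPP}$, which implies $\NP=\RP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:potts}]
Let $r=1-e^{-\beta}$. The Potts measure is obtained from $\phi_{r,q}$ by
giving the clusters independent uniform spins \cite{G}. A cluster
containing $j\ge1$ points of $W$ contributes to \eqref{eq:corr} a factor
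whose mean is $0$ if $j$ is odd, and $2/q$ if $j$ is even. On $\Om^W$, at
most $\frac12|W|$ clusters meet $W$. Therefore
$$
q^{-|W|/2}\phi_{r,q}(\Om^W)\le C_{\beta,q}(W)\le\phi_{r,q}(\Om^W).
$$
For the graph constructed above, $C_{\beta,q}(W)$ is at least $q^{-2n}u$ in
a positive instance and at most $(2qK)^{-8n}u$ in a negative one. The ratio
of these bounds exceeds $K^{2|W|}$, and we conclude as before.
\end{proof}

\begin{remark}
Theorem \ref{thm:hard}(a) remains valid with $W=V$, that is, when every
cluster is required to have even size. Attach a pendant edge to each vertex
outside $W$, and place both its endpoints in $W$. The conditioning forces
these edges to be open, and leaves the law of the other edges unchanged.
\end{remark}

\end{document}
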